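\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumptions}[theorem]{Assumptions}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\Q}{\mathcal Q}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\epsilon}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{Asymptotics of Hankel determinants for non-analytic potentials with edge points of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the large-$n$ behaviour, including the constant term, of the Hankel determinants of a weight $e^{-nV}$ that need not be analytic. The equilibrium density lives on finitely many intervals, and at each edge it may have any real exponent or vanish to infinite order. Every edge contributes an explicit Fredholm determinant. The smoothness that we require away from the singular points is both necessary and sufficient. If the density behaves like $d^{\alpha-1}$ and the effective potential like $d^{\lambda}$ at distance $d$ from an edge, that edge contributes $-\gamma\log n$, where $\gamma=\frac1{16\alpha}$ for $\lambda\le\alpha$ and $\gamma=\frac1{36\alpha}+\frac5{144\lambda}$ for $\lambda>\alpha$. For densities vanishing to order $2k+\frac12$, we obtain the full multi-scaling expansion for potentials of class $C^\nu$ with $\nu>2k+\frac32$, and show that it fails for $\nu=2k+\frac32$. The proofs start from an exact formula in terms of Hankel operators.
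\end{abstract}

\section{Introduction and main results}

\subsection{Unitary random matrix ensembles}

Let $V:\R\to(-\infty,+\infty]$ be a Borel function. Up to an elementary factor, the partition function of the Hermitian ensemble $e^{-n\tr V(M)}dM$ is the Hankel determinant
\[
D_n(V)=\det\Big(\int_\R x^{j+k}e^{-nV(x)}dx\Big)_{j,k=0}^{n-1}.
\]
Its leading behaviour is governed by the probability density $\rho$ that minimizes
\[
I_V(\rho)=-\iint\log|x-y|\,\rho(x)\rho(y)\,dx\,dy+\int V\rho\,dx .
\]
This equilibrium density is recognized from its \emph{effective potential}
\begin{equation}\label{U}
U(x)=V(x)-2\int\log|x-y|\,\rho(y)\,dy+\ell ,
\end{equation}
which, for a suitable constant $\ell$, is nonnegative and vanishes on the support. We consider supports of the form
\[
E=\bigcup_{j=1}^g[e_j^-,e_j^+],\qquad e_1^-<e_1^+<e_2^-<\dots<e_g^+ .
\]
If $V$ is real-analytic and confining, then $\rho\asymp d^{2k+1/2}$ and $U\asymp d^{2k+3/2}$ at distance $d$ from an edge, for an integer $k\ge0$ \cite{DKM}. Without analyticity there is no such rule: one may prescribe $\rho$ and $U$ independently and read off $V$ from \eqref{U}.

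\subsection{Asymptotics of Hankel determinants}

Call $V$ \emph{regular} if it is real-analytic, $V(x)/\log|x|\to\infty$, $U>0$ off $E$, $\rho>0$ inside $E$, and $\rho(x)\sim A_q|x-q|^{1/2}$ with $A_q>0$ at each $q\in\partial E$. This case is the subject of \cite{BWW,BI,BG,Ch,CFWW,EM}. By \cite[Theorem 1.1]{Ch} for $g=1$ and \cite[Theorem 1.1]{CFWW} for $g\ge2$,
\begin{equation}\label{regular}
\log D_n(V)=-n^2I_V(\rho)+n\log2\pi+\log\frac{\Theta(n\Omega)}{\Theta(0)}+C_E-\frac1{24}\sum_{q\in\partial E}\log\frac{\pi nA_q}{2}+o(1).
\end{equation}
Here $\Omega_j=\int_{e_{j+1}^-}^\infty\rho$ for $1\le j<g$, and
\[
C_E=g\Big(\zeta'(-1)+\frac{\log2}6\Big)+\frac18\sum_{l<j}\log\big[(e_j^+-e_l^+)(e_j^--e_l^-)\big]-\frac18\sum_{l,j}\log|e_j^+-e_l^-| .
\]
The function $\Theta$ is the Riemann theta function of the curve $y^2=\prod_j(x-e_j^-)(x-e_j^+)$ in the homology basis of \cite{CFWW}, with $\Theta=1$ if $g=1$. It is positive, continuous and $\mathbb Z^{g-1}$-periodic on $\R^{g-1}$. For analytic potentials, hard edges are treated in \cite{CG} and a quadratic interior zero of $\rho$ in \cite{BI}.

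The closest earlier result is due to Dai, Du and Lu \cite{DDL}, who were the first to treat singular edges. They take an even real-analytic $V$ with $E=[-A,A]$, $A^2\ne2$, $U>0$ off $E$, and $\rho=\psi(x)(A^2-x^2)^{2k+1/2}$, $\psi>0$. They also require $V_t=V+t(x^2-V)$ to be one-cut regular for all $0<t\le1$. For $t=sn^{-\frac{4k+2}{4k+3}}$ with bounded $s\ge0$, they prove
\begin{equation}\label{DDL}
\log D_n(V_t)=B_1n^2+B_2n^{\frac{4k+4}{4k+3}}+n\log2\pi+B_4n^{\frac2{4k+3}}-\frac{\log n}{4(4k+3)}+B_6+o(1),
\end{equation}
where $B_6$ contains an integral of the Hamiltonian of the $\mathrm P_{\rm I}^{2k}$ equation.

For non-analytic potentials, earlier work includes asymptotics of the orthogonal polynomials \cite{DY,MM} and central limit theorems \cite{BLS,DMP}. Non-integer critical exponents were proposed in the physics literature \cite{AV}. Our aim is to find what replaces \eqref{DDL} for an edge of arbitrary order, and how much smoothness such a formula needs.

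\subsection{Fredholm determinants associated with a singular point}

Let $P_\pm$ be the projections of $L^2(\R)$ onto the Hardy spaces $H^2_\pm$ of the upper and lower half-planes. For bounded functions $b$ and $m\ge0$, put
\[
\Gamma[b]=P_-bP_+,\qquad H[b]=\Gamma[b]+\Gamma[b]^*,\qquad M(b,m)=1+\sqrt m\,H[b]\sqrt m .
\]
The kernel of $H[b]$ is $\frac{v(x)-v(y)}{x-y}$, where $v=-\frac1\pi\operatorname{Im}P_-b$, defined up to a constant.

Let $t_\alpha(y)=\max(-y,0)^\alpha$ for $0<\alpha<\infty$, and let $t_\infty(y)=e^{-y}$. A \emph{profile} is a function
\begin{equation}\label{profile}
b=\exp\Big(-i\sum_{j=0}^Jp_j\,t_\alpha^{\kappa_j}\Big),\qquad 1=\kappa_0>\dots>\kappa_J>0,\quad p_j\in\R,\quad p_0>0 .
\end{equation}
The basic one is $\mathsf b_\alpha=e^{-it_\alpha}$. A bounded $m\ge0$ is \emph{admissible} if $m=1$ on $(-\infty,0]$, $m(y)=O(1/y)$ as $y\to+\infty$, and, in the case $\alpha=\infty$, also $m\le1$. For $\alpha<\infty$ let $b^\circ(y)=b(y)\overline{b(-y)}$. We define
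\begin{equation}\label{F}
F(b,m)=\log\det\big(M(b,m)M_{\rm Ai}^{-1}\big),\qquad F^\circ(b)=\log\det(1+H[b^\circ]),
\end{equation}
where $M_{\rm Ai}=M\big(e^{-\frac{8i}3t_{3/2}},e^{-\frac83y_+^{3/2}}\big)$ and $y_+=\max(y,0)$. Section \ref{sec:local} shows that these Fredholm determinants exist and are positive.

For an integer $k\ge0$ and $\mathbf s\in\R^{2k+1}$, consider the $\mathrm P_{\rm I}^{2k}$ phase
\[
\theta(y)=\frac4{4k+3}y^{2k+\frac32}+\sum_{j=0}^{2k}s_jy^{j+\frac12}.
\]
We write $F_k(\mathbf s)=F(b,m)$, where $(b,m)=(e^{2\theta(y+i0)},1)$ for $y\le0$ and $(b,m)=(1,e^{-2\theta(y)})$ for $y>0$. Thus $F_0(0)=0$.

\subsection{Statement of results}

Let $\A(K)$ be the algebra of continuous functions on $K$ for which
\[
\|f\|_{\A}=\sup|f|+\Big(\iint_{K\times K}\frac{|f(x)-f(y)|^2}{|x-y|^2}\,dx\,dy\Big)^{1/2}<\infty .
\]
This norm is invariant under affine changes of variable.

\begin{assumptions}\label{ass}\
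\begin{itemize}
\item[(i)] There is a probability density $\rho$ on $E$ whose effective potential $U\ge0$ vanishes on $E$ and is positive almost everywhere off $E$.
\item[(ii)] There is a finite set $\Q$, with $\partial E\subset\Q\subset E$, such that $\rho$ is positive and continuous on $E\setminus\Q$.
\item[(iii)] For $x\in E$ near $q\in\Q$ we have $2\pi\rho(x)=\psi_q(x)N_q'(|x-q|)$. Here $\psi_q\in\A$ and $\psi_q(q)=1$. The function $N_q(d)$ is $C^2$ for $d>0$, with $N_q(0+)=0$, $N_q'>0$ and
\begin{equation}\label{mises}
\lim_{d\downarrow0}(N_q/N_q')'(d)=1/\alpha_q,\qquad 0<\alpha_q\le\infty .
\end{equation}
If $q\notin\partial E$, then $\alpha_q<\infty$.
\end{itemize}
\end{assumptions}

Examples are $N_q=Ad^\alpha|\log d|^p$, with $\alpha_q=\alpha$, and $N_q=\exp(-d^{-p})$, with $\alpha_q=\infty$. Condition \eqref{mises} is the von Mises condition of extreme value theory.

Define $d_q$ by $nN_q(d_q)=1$. Upper signs will refer to right edges and lower signs to left edges. The microscopic centre and scale at $q$ are
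\[
(x_q,\eps_q)=(q,d_q)\quad\text{if }\alpha_q<\infty,\qquad
(x_q,\eps_q)=\big(q\mp d_q,\,(N_q/N_q')(d_q)\big)\quad\text{if }\alpha_q=\infty .
\]
Fix a small $r>0$. With $m_n=e^{-nU}$ and $q\in\partial E$, set
\begin{equation}\label{mnq}
m_{n,q}(y)=\one_{y\le0}+\one_{0<y<r/\eps_q}\,m_n(x_q\pm\eps_qy).
\end{equation}

\begin{theorem}\label{main}
Let $V$ satisfy Assumptions \ref{ass}, and put $\mathcal F_q=\frac1{16}\log\eps_q+F(\mathsf b_{\alpha_q},m_{n,q})$. Then
\begin{equation}\label{mainformula}
\begin{split}
\log D_n(V)={}&-n^2I_V(\rho)+n\log2\pi+\log\frac{\Theta(n\Omega)}{\Theta(0)}+C_E\\
&+\sum_{q\in\partial E}\mathcal F_q+\sum_{q\in\Q\setminus\partial E}F^\circ(\mathsf b_{\alpha_q})-\mathcal B_n+o(1)
\end{split}
\end{equation}
with $\mathcal B_n\ge0$. Moreover, $\mathcal B_n\to0$ if and only if, for every compact $K\subset E\setminus\Q$,
\begin{equation}\label{besov}
\int_K|\rho(x+y)-\rho(x)|^2dx=o(y)\qquad\text{as }y\downarrow0 .
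\end{equation}
\end{theorem}

The theorem assumes nothing about the shape of $U$. Once that shape is known, $\mathcal F_q$ can be evaluated. The constants $F_{\rm in}(\alpha)$ and $F_{\rm out}(\lambda)$ below depend only on their arguments; they are given in \eqref{inout}.

\begin{corollary}\label{cor}
Let $q\in\partial E$, and let $A,B,\alpha,\lambda,p$ be any positive numbers.

\emph{(a)} If $N_q(d)=Ad^\alpha$ and $U(q\pm d)\sim Bd^\lambda$, then, up to $o(1)$,
\[
\mathcal F_q=\begin{cases}
-\frac1{16\alpha}\log(An)+F(\mathsf b_\alpha,\one_{y\le0}),&\lambda<\alpha,\\[3pt]
-\frac1{16\alpha}\log(An)+F\big(\mathsf b_\alpha,e^{-(B/A)y_+^\alpha}\big),&\lambda=\alpha,\\[3pt]
-\frac1{36\alpha}\log(An)-\frac5{144\lambda}\log(Bn)+F_{\rm in}(\alpha)+F_{\rm out}(\lambda),&\lambda>\alpha .
\end{cases}
\]
The first line also holds at a hard edge, where $U=+\infty$.

\emph{(b)} If $N_q(d)=\exp(-d^{-p})$ and $\log U(q\pm d)\sim-d^{-p}$, then
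\[
\mathcal F_q=-\Big(\frac1{16p}+\frac1{36}\Big)\log\log n-\frac{\log p}{36}+\frac{5\log2}{144}+F_{\rm in}(\infty)+F_{\rm out}(\infty)+o(1).
\]
\end{corollary}

\begin{remark}
Two edges with $\alpha=\lambda=2k+\frac32$ give the logarithmic term of \eqref{DDL}. Case (b) occurs for $C^\infty$ potentials and plays the role of $k=\infty$. At a quadratic interior zero we have $\mathsf b_3^\circ=e^{iy^3}$, so $\exp F^\circ(\mathsf b_3)$ is the value at $0$ of the Tracy--Widom distribution, as in \cite{BI}.
\end{remark}

Our second theorem extends \eqref{DDL} to arbitrary deformations and to the optimal H\"older class. Let $V$ be continuous, with $V(x)/\log|x|\to\infty$ and $U>0$ off $E$. Let $\rho$ be continuous on $E$, positive inside, and such that
\begin{equation}\label{integer}
\rho(x)\sim A_q|x-q|^{2k_q+\frac12},\qquad A_q>0,\quad k_q\in\{0,1,2,\dots\},\quad q\in\partial E .
\end{equation}
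Let $V_n=V+W_n$, where $W_n$ is continuous and $W_n\ge-o(1)(1+|V|)$ uniformly on $\R$. Suppose that $V\in C^\nu$ and $W_n\to0$ in $C^\nu$ on a neighbourhood of $E$.

Following \cite{CV,DDL}, we keep the support fixed. Let $\rho_n$ be the signed density of mass one on $E$ whose effective potential $U_n$ with respect to $V_n$ vanishes on $E$, and define $\Omega_n$ from $\rho_n$. For $\nu>2\max k_q+\frac32$, Lemma \ref{cauchy} shows that $\rho_n$ exists and that
\[
U_n(q\pm d)=\sum_{j=0}^{2k_q}u_{q,j}\,d^{j+\frac12}+O\big(d^{2k_q+\frac32}\big).
\]

\begin{theorem}\label{scaling}
In this setting let $\nu>2\max k_q+\frac32$. Put $\eps_q=(\pi nA_q/2)^{-2/(4k_q+3)}$, and suppose that the numbers $s_{q,j}=\frac n2u_{q,j}\eps_q^{j+1/2}$ stay bounded. Then
\[
\log D_n(V_n)=-n^2I_{V_n}(\rho_n)+n\log2\pi+\log\frac{\Theta(n\Omega_n)}{\Theta(0)}+C_E+\sum_{q\in\partial E}\Big(\frac{\log\eps_q}{16}+F_{k_q}(\mathbf s_q)\Big)+o(1).
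\]
For every $k$, this formula fails for some even one-cut $V$ of class $C^{2k+3/2}$, with $k_q=k$ and $W_n=0$.
\end{theorem}

\begin{remark}
In the situation of \eqref{DDL}, $I_{V_n}(\rho_n)$ is a quadratic polynomial in $t$, which accounts for $B_1,B_2,B_4$. In the notation of \cite{DDL}, $\mathbf s_q\to(x,0,\dots,0)$ with $x=f_1(A)s$, and Theorem \ref{scaling} gives
\[
B_6=\zeta'(-1)+\tfrac16\log2-\tfrac18\log(2AC_A)+2F_k(x,0,\dots,0).
\]
Hence \eqref{DDL} needs neither analyticity, nor $A^2\ne2$, nor regularity of the path $V_t$. Comparing the two expressions for $B_6$ shows that, for the values of $x$ that occur in \cite{DDL},
\[
2F_k(x,0,\dots,0)=2\int_x^{\pm\infty}\widehat h-\frac{(2k+1)^2\,x|x|^{\frac{2k+2}{2k+1}}}{(4k+3)(2k+2)\,\mathsf a_k^{1/(2k+1)}}-\frac{k\log(1+x^2)+\log\mathsf a_k}{12(2k+1)}-\frac1{12}\log\frac{2k+1}2 .
\]
Here $\widehat h$ is their regularized Hamiltonian, $\mathsf a_k=\frac{2\Gamma(2k+3/2)}{\Gamma(2k+2)\Gamma(3/2)}$, and $\pm$ is the sign of $f_1(A)$. None of our proofs uses this identification.
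\end{remark}

\begin{remark}
We give no rate for the remainders, and we do not treat unbounded $\mathbf s_q$. The necessity in Theorem \ref{main} concerns \eqref{besov} only; we do not claim that the condition $\psi_q\in\A$ is necessary.
\end{remark}

\subsection{Organization of the paper}

Section \ref{sec:exact} writes $D_n$ as a Fredholm determinant. It combines the Geronimo--Case--Borodin--Okounkov identity with a complementary-minor argument in the spirit of \cite{BW}. Section \ref{sec:local} studies the determinants \eqref{F}. Section \ref{sec:analysis} separates the singular points from each other, much as in the localization of Toeplitz determinants \cite{Ba}. It controls the bulk by a $\dbar$-extension of an oscillating exponential, an idea we take from \cite{MM}. The theorems are proved in Sections \ref{sec:main} and \ref{sec:scaling}, and the appendix supplies the endpoint expansions.

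\section{An exact formula}\label{sec:exact}

Let $\varrho\in L^p(E)$, $p>1$, be real with $\int\varrho=n$. Let $m\ge0$ be bounded, with $m=1$ on $E$. Put $w_0(x)=\exp(-2\int\log|x-y|\varrho(y)dy)$ and
\[
Z(\varrho,m)=(2\pi)^{-n}\exp\Big(\iint\log|x-y|\,\varrho(x)\varrho(y)\,dx\,dy\Big)\det\Big(\int x^{j+k}w_0m\,dx\Big)_{j,k=0}^{n-1}.
\]
If the effective potential $U$ of a signed density $\rho$ of mass one vanishes on $E$, then \eqref{U} gives
\begin{equation}\label{DZ}
\log D_n(V)=-n^2I_V(\rho)+n\log2\pi+\log Z(n\rho,e^{-nU}).
\end{equation}
For unimodular $b$ let $J_b=P_-+bP_+$, so that $J_b^*J_b=1+H[b]$.

\begin{proposition}\label{exact}
Let $b(x)=\exp(-2\pi i\int_x^\infty\varrho)$, and assume that $H[b]$ is of trace class. Let $c=e^{i\gamma}$, with real $\gamma\in C_c^\infty(\R)$, coincide with $b$ off $E$. Then $J_c$ is invertible. With $J=J_bJ_c^{-1}$ and $G=J^*J$, the operator $1+\sqrt m(G-1)\sqrt m$ is positive, and
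\[
Z(\varrho,m)=\det(1+H[c])\,\det\big(1+\sqrt m(G-1)\sqrt m\big).
\]
In particular, $Z(\varrho,m)=\det M(b,m)$ when $g=1$.
\end{proposition}

\begin{proof}
We use the following form of the identity of \cite{BO,GC}; see \cite[Section 6.2]{Si}. Let $v\in W^{1,p}(\mathbb T)$ be real, with mean zero and conjugate function $\tilde v$. Then the $n\times n$ Toeplitz determinant of $e^v$ equals $\exp(\sum_{k\ge1}k|v_k|^2)\det(1-\Gamma^*\Gamma)$, where $\Gamma$ is the Hankel operator with symbol $z^ne^{i\tilde v}$.

First let $m=1$. By Heine's formula,
\[
Z(\varrho,1)=\frac1{(2\pi)^nn!}\int\exp\Big(\iint_{x\ne y}\log|x-y|\,d\sigma\,d\sigma\Big)\prod_jdx_j,\qquad\sigma=\sum_j\delta_{x_j}-\varrho\,dx .
\]
The Cayley map satisfies $|z(x)-z(y)|^2=|x-y|^2|z'(x)z'(y)|$, and $\sigma$ has mass zero. So the integral keeps its form when transported to the circle. There take $v=-2\int\log|z-y|\,\varrho(dy)$. Then $\sum k|v_k|^2=-\iint\log|z-y|\,\varrho(dz)\varrho(dy)$, and $z^ne^{i\tilde v}$ is a constant multiple of $b$. Hence
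\begin{equation}\label{Z1}
Z(\varrho,1)=\det(1-\Gamma[b]^*\Gamma[b])=\det(1+H[b]).
\end{equation}
In particular $J_b^*J_b$ is invertible.

Let $f_\pm(x)=\exp(-\int\log(x\pm i0-y)\varrho(y)dy)$. Then $|f_\pm|^2=w_0$, $f_+=bf_-$, and $x^jf_\pm\in H_\pm^2$ for $0\le j<n$. So the $n$ functions $x^jf_+$ lie in $H^2_+\cap bH^2_-=\ker J_b^*$. They span this kernel, because $J_b$ is injective and has index $-n$, as $b$ has winding number $n$. If $\Pi$ is the orthogonal projection onto $\ker J_b^*$, it follows that
\[
Z(\varrho,m)/Z(\varrho,1)=\det(1-(1-m)\Pi).
\]
The operator $J_c$ is invertible since $c$ has winding number zero. Therefore $\Pi=1-JG^{-1}J^*$. From $J=1+(b-c)P_+J_c^{-1}$ we get $\one_{E^c}J=\one_{E^c}$, so $\Pi$ and $1-G^{-1}$ have the same compression to $L^2(E^c)$. Since $1-m$ vanishes on $E$,
\[
\det(1-(1-m)\Pi)=\det\big(1-(1-m)(1-G^{-1})\big)=\frac{\det(1+m(G-1))}{\det G}.
\]
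Now $\det G=\det(1+H[b])/\det(1+H[c])$, and \eqref{Z1} gives the formula. Finally, the quadratic form of $1+\sqrt m(G-1)\sqrt m$ at $f$ is $\|\one_{E^c}f\|^2+\|\one_EJ\sqrt mf\|^2\ge0$, and its determinant is not zero.
\end{proof}

\section{Hankel operators and the local determinants}\label{sec:local}

We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert--Schmidt norms, and $\|f\|$ for the $L^2$ norm of a function. Positive constants $C,c_0$ may change from line to line. We use two standard facts. If $X_n\to X$ and $Y_n^*\to Y^*$ strongly, and $K_n\to K$ in either of these operator norms, then $X_nK_nY_n\to XKY$ in that norm. If $X_n\to X$ weakly and $K,K'$ are of trace class, then $KX_nK'\to KXK'$ in trace norm.

For positive invertible operators with trace class difference, let $[M':M]=\log\det(M'M^{-1})$. Then $[M'':M]=[M'':M']+[M':M]$.

\begin{lemma}\label{replace}
Let $M_n\to M$ and $M_n'\to M'$ strongly, all operators being self-adjoint. Suppose that $M_n\ge c_0$ and $M'\ge c_0$, and that $M_n'-M_n$ converges in trace norm. Then $M_n'$ is uniformly positive for large $n$, the difference $M_n'^{-1}-M_n^{-1}$ converges in trace norm, and $[M_n':M_n]\to[M':M]$.
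\end{lemma}

\begin{proof}
We have $M_n^{-1/2}\to M^{-1/2}$ strongly. Hence $M_n^{-1/2}M_n'M_n^{-1/2}-1$ converges in trace norm to $M^{-1/2}M'M^{-1/2}-1$. All three claims follow.
\end{proof}

\subsection{Trace class estimates}

Fix a smooth nonincreasing $\chi$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put
\[
\chi_l(t)=\chi(2^{-l}t)-\chi(2^{1-l}t),\qquad\eta(y)=\chi(-y),\qquad H_0=H[\one_{(0,\infty)}],\qquad e_z(x)=\frac1{x-z}.
\]
Adding a constant to $\beta$ does not change $H[\beta]$, so $\|H[\beta]\|\le\frac12$ whenever $0\le\beta\le1$. Increasing affine changes of variable act on $H[\beta]$ by unitary conjugation, and $H_0$ is invariant under dilations. Reflection turns $H[\beta]$ into $H[\overline{\beta(-\,\cdot)}]$.

\begin{lemma}\label{hankel}
\emph{(a)} Let $B(x+iy)$ be a compactly supported $C^1$ function on $y\ge0$, with boundary value $\beta$ and with $\iint|\dbar B|/y<\infty$. Then, as an integral in trace norm,
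\begin{equation}\label{rankone}
\Gamma[\beta]=\frac1{2\pi^2i}\iint\dbar B(z)\,e_z\otimes e_z\,dx\,dy,
\end{equation}
where $(e_z\otimes e_z)f=e_z\int e_zf$. Moreover,
\begin{equation}\label{HS}
\|\Gamma[\beta]\|_2^2=\frac1{4\pi^2}\int_{-\infty}^0|\xi||\hat\beta(\xi)|^2d\xi\le C\iint|\dbar B|^2 .
\end{equation}

\emph{(b)} If $\beta$ is supported in a bounded interval $I$, then $\|\Gamma[\beta]\|_1\le C_I\|\beta'\|_{\A(\R)}$.

\emph{(c)} For $0<\kappa<\frac12$, the operators $|x|^{-\kappa}H[\eta]$ and $|x|^\kappa(H_0-H[\eta])$ are of trace class. Hence so are $\min(|x|,|x|^{-1})^\kappa H_0$ and $\one_{|x|<1}H_0\one_{|x|>1}$.
\end{lemma}

\begin{proof}
(a) For rational $f_1,f_2\in L^2$, Stokes' theorem gives
\[
\int(\Gamma[\beta]f_1)f_2=\int\beta\,P_+f_1\,P_+f_2=2i\iint\dbar B\,P_+f_1\,P_+f_2 .
\]
As $P_+f(z)=\frac1{2\pi i}\int e_zf$ and $\|e_z\|^2=\pi/y$, this proves \eqref{rankone}. For $\xi<0$ we likewise have $\hat\beta(\xi)=2i\iint\dbar B\,e^{-i\xi z}$. The Cauchy--Schwarz inequality in $y$ and Plancherel's theorem in $x$ give \eqref{HS}.

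(b) Take $B=\chi(y)\big(\beta(x)+i\beta(x+y)-i\beta(x)\big)$. For $y<1$ we have $|\dbar B|\le|\beta'(x+y)-\beta'(x)|$. Apply \eqref{rankone} and Cauchy--Schwarz.

(c) The function $\beta=\eta(\cdot/2)-\eta$ is supported in $[-4,-1]$. On the support of its extension from (b), $\||\cdot|^{\pm\kappa}e_z\|\le Cy^{-1/2}$. So $|x|^{\pm\kappa}H[\beta]$ is of trace class, and by scaling $\||x|^{\pm\kappa}H[\beta(2^{-l}\cdot)]\|_1\le C2^{\pm\kappa l}$. Now use
\[
1-\eta=\sum_{l\ge0}\beta(2^{-l}\cdot),\qquad\eta-\one_{(0,\infty)}=\sum_{l<0}\beta(2^{-l}\cdot).\qedhere
\]
\end{proof}

\begin{lemma}\label{prof}
For every profile $b$,
\begin{equation}\label{series}
\sum_{l\le0}\|\Gamma[\chi_l(t_\alpha)(b-1)]\|_1+\sum_{l>0}\|\Gamma[\chi_l(t_\alpha)b]\|_1<\infty,
\end{equation}
and the series converges locally uniformly in the $p_j$. The operators $H[b]-H[\eta]$ and $H[b^\circ]$ are of trace class, and $\|H[b]\|<1$, $\|H[b^\circ]\|<1$. If $m\le1$ on $\{t_\alpha>0\}$, then $M(b,m)\ge c_0$, where $c_0$ depends only on $b$ and on a bound for $m$.
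\end{lemma}

\begin{proof}
An affine change of variable replaces $t_\alpha$ by $2^lt_\alpha$. For $l\le0$, Lemma \ref{hankel}(b) then bounds the $l$th term by $C2^{l\kappa_J}$. For large $l$ the symbol becomes $\chi_0(t_\alpha)e^{i2^l\Phi_l}$, where $\Phi_l$ is bounded in $C^\infty$ and $\Phi_l'\ge c_0$ on the support. Multiplying its Fourier transform by $\chi(\xi)$ does not change the Hankel operator. By integration by parts, the result is $O(2^{-l})$ in every Schwartz seminorm. Lemma \ref{hankel}(b) and a partition of unity bound the $l$th term by $C2^{-l}$. This proves \eqref{series}.

The symbols in \eqref{series} add up to $b-\chi(t_\alpha)$, and $\chi(t_\alpha)-\eta\in C_c^\infty$. Also $b^\circ=b+\overline{b(-\,\cdot)}-1$. The trace class statements follow.

Thus $\Gamma[b]$ has essential norm at most $\frac12$. Suppose that $\|\Gamma[b]\|=1$. The Toeplitz operator $\mathcal T=P_+b|_{H_+^2}$ satisfies $\mathcal T^*\mathcal T=1-\Gamma[b]^*\Gamma[b]$, so it has closed range and a nontrivial kernel. By Coburn's lemma \cite{BS}, $\mathcal T^*$ is then injective, and hence bounded below.

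On the other hand, write $b=e^{i\phi}$, and let $f_l$ be $\chi_l(t_\alpha)e^{i\phi/2}$ normalized in $L^2$. The integration by parts above gives $P_-f_l\to0$ as $l\to\infty$. Hence also $P_+\bar bf_l=P_+\bar f_l\to0$. So $\mathcal T^*P_+f_l\to0$ while $\|P_+f_l\|\to1$, a contradiction. The same argument applies to $b^\circ$.

Finally, let $f=\sqrt m\varphi$. Then $\langle M(b,m)\varphi,\varphi\rangle=\|\varphi\|^2-\|f\|^2+\|J_bf\|^2$. On $\{m>1\}$ we have $b=1$, so $J_bf=f$ there. Therefore
\[
\|J_bf\|^2\ge(1-\vartheta)\|\one_{m>1}f\|^2+\vartheta(1-\|H[b]\|)\|f\|^2,\qquad0<\vartheta<1 .
\]
Choosing $\vartheta$ with $\vartheta m\le\frac12$ gives the lower bound.
\end{proof}

\subsection{Properties of the function $F$}

For $\Sigma\subset\R$ let $M_\Sigma=1+\one_\Sigma H_0\one_\Sigma\ge\frac12$. The kernel of $H_0$ is $\frac{\log|x/y|}{2\pi^2(x-y)}$. In the variables $x=\pm e^u$ it becomes a matrix convolution with symbol
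\[
\hat k(\xi)=\frac1{2\cosh^2\pi\xi}\begin{pmatrix}1&-i\sinh\pi\xi\\ i\sinh\pi\xi&-1\end{pmatrix}.
\]
So $1+\hat k_{22}=1-\frac1{2\cosh^2\pi\xi}$ and $\det(1+\hat k)=1-\frac1{4\cosh^2\pi\xi}$.

The Kac--Akhiezer theorem \cite[Chapter 10]{BS} states that, for a matrix Schwartz function with $1+\hat k>0$, the convolution truncated to $(0,L)$ has log-determinant $\frac L{2\pi}\int\log\det(1+\hat k)\,d\xi+\mathrm{const}+o(1)$. We also have
\[
\frac1{2\pi}\int_\R\log\Big(1-\frac{\sin^2\pi\beta}{\cosh^2\pi\xi}\Big)d\xi=-\beta^2,\qquad0\le\beta<\tfrac12 .
\]
Taking $\beta=\frac14$ and $\beta=\frac16$, we obtain, as $R\to\infty$,
\begin{equation}\label{KA}
\log\det M_{(-R,-1)}=-\tfrac1{16}\log R+\mathsf c_1+o(1),\qquad
\log\det M_{\{1<|y|<R\}}=-\tfrac1{36}\log R+\mathsf c_2+o(1).
\end{equation}
Here and below the $\mathsf c_i$ are absolute constants.

\begin{lemma}\label{Fprop}
Let $b$ be a profile, and let the weights $m,m_R,m_L$ below be admissible.

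\emph{(a)} $F(b,m)$ is well defined. It is continuous under convergence of the $p_j$ together with a.e.\ convergence of $m$, subject to a common bound $m(y)\le C/(1+y)$ for $y>0$.

\emph{(b)} Let $R\to\infty$. Suppose that $m_R$ is uniformly bounded and vanishes on $(R,\infty)$, and that $m_R(R\,\cdot)\to0$ in measure on $(0,1)$. Then
\[
\log\det M(b,m_R\one_{(-R,R)})=F(b,m_R)-\tfrac1{16}\log R+\mathsf c_3+o(1).
\]

\emph{(c)} Let $L\to\infty$ and $m_L\le1$. Suppose that $m_L(Ly)\to e^{-y^\lambda}$ for a.e.\ $y>0$, where $0<\lambda\le\infty$ and $e^{-y^\infty}=\one_{y<1}$. Suppose also that $|m_L(Ly)-\one_{y<1}|\le C\min(y,1/y)^\kappa$ for some $\kappa>0$. Then
\[
F(\mathsf b_\alpha,m_L)=\tfrac5{144}\log L+F_{\rm in}(\alpha)+F_{\rm out}(\lambda)+o(1).
\]
\end{lemma}

\begin{proof}
By Lemmas \ref{hankel}(c) and \ref{prof},
\begin{equation}\label{tc}
(1+|y|)^{-1/2}H[b]\quad\text{and}\quad\one_{|y|>1}(H[b]-H_0)\quad\text{are of trace class.}
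\end{equation}

(a) Write $\sqrt m=\one_{(-\infty,-1)}+O((1+|y|)^{-1/2})$. By \eqref{tc} and \eqref{series}, $M(b,m)-M_{(-\infty,-1)}$ is of trace class and is continuous in trace norm under the stated convergence. This applies in particular to $M_{\rm Ai}$. Positivity is part of Lemma \ref{prof}.

(b) Compare $M(b,m_R)$ with the direct sum $M(b,m_R\one_{(-R,R)})M_{(-\infty,-R)}$, in the variable $y/R$. The rescaled $H[b]$ tends strongly to $H_0$, since $H[b]-H[\eta]$ is compact. By \eqref{tc}, $\|\one_{y<-R}(H[b]-H_0)\|_1\to0$. So the difference of the two operators converges in trace norm to $\one_{(-1,0)}H_0\one_{(-\infty,-1)}$ plus its adjoint. Lemma \ref{replace} gives
\[
[M(b,m_R):M_{(-\infty,-R)}]=\log\det M(b,m_R\one_{(-R,R)})+\mathsf c_4+o(1).
\]
The same argument gives $[M_{(-\infty,-1)}:M_{(-\infty,-R)}]=\log\det M_{(-R,-1)}+\mathsf c_4+o(1)$. By \eqref{KA}, therefore,
\begin{equation}\label{tail}
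[M_{(-\infty,-R)}:M_{\rm Ai}]=\tfrac1{16}\log R+\mathsf c_5+o(1),
\end{equation}
and (b) follows.

(c) Let $M'=M(\one_{(0,\infty)},m_L\one_{|y|>1})$. The operator $H[\mathsf b_\alpha]-\one_{|y|>1}H_0\one_{|y|>1}$ is of trace class by \eqref{tc}, and $m_L\to1$ pointwise. So Lemma \ref{replace} gives
\[
[M(\mathsf b_\alpha,m_L):M']\to[1+H[\mathsf b_\alpha]:M_{\{|y|>1\}}].
\]
Next compare $M'$ with $M''=M_{\{1<|y|<L\}}M_{(-\infty,-L)}$, in the variable $y/L$. Their difference converges in trace norm by the last sentence of Lemma \ref{hankel}(c), so Lemma \ref{replace} applies again. Finally, \eqref{KA} and \eqref{tail} give $[M'':M_{\rm Ai}]=(\frac1{16}-\frac1{36})\log L+\mathsf c_2+\mathsf c_5+o(1)$. This proves (c), with
\begin{equation}\label{inout}
\begin{split}
F_{\rm in}(\alpha)&=[1+H[\mathsf b_\alpha]:M_{\{|y|>1\}}]+\mathsf c_2+\mathsf c_5,\\
F_{\rm out}(\lambda)&=[M(\one_{(0,\infty)},e^{-y_+^\lambda}):M_{(-1,1)}M_{(-\infty,-1)}].
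\end{split}
\end{equation}
\end{proof}

\section{Asymptotic analysis as $n\to\infty$}\label{sec:analysis}

\subsection{A general class of weights}

Let $E$, $\Q$ and $N_q$ be as in Assumptions \ref{ass}. Take $r$ so small that the points of $\Q$ are more than $10r$ apart and (iii) applies for $|x-q|\le5r$. Put $E_r=\{x\in E:\dist(x,\Q)\le4r\}$.

Choose positive functions $N\in C^2$ and $a\in C^1$ on $E\setminus\Q$ that equal $N_q(|x-q|)$ and $(N_q/N_q')(|x-q|)$ for $|x-q|\le4r$. Let $t=nN$. By \eqref{mises}, $a'$ is bounded. Moreover $a\to0$ at each $q$, because $\int dx/a$ diverges there. Hence
\[
a\le C\dist(\cdot,\Q),\qquad|t'|\le Ct/a,\qquad|t''|\le Ct/a^2 .
\]
Fix $\varkappa>0$ so small that the interval $I_x=[x-2\varkappa a(x),x+2\varkappa a(x)]$ lies in $E\setminus\Q$, and $a$ and $t$ vary on it by a factor of at most $\frac32$.

We consider pairs $(\varrho_n,m_n)$ with the following properties. First, $\int_E\varrho_n=n$ and
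\begin{equation}\label{class}
2\pi\varrho_n=\frac1a\sum_{j=0}^J\kappa_j\psi_{j,n}\,t^{\kappa_j},\qquad1=\kappa_0>\dots>\kappa_J>0 .
\end{equation}
The real functions $\psi_{j,n}\in\A(E)$ converge to $\psi_j$ uniformly on $E$ and in $\A(E_r)$, and $\psi_0>0$. Second, $0\le m_n\le C$, $m_n=1$ on $E$, and $m_n\to0$ a.e.\ off $E$. If some $\alpha_q$ is infinite, we require $m_n\le1$.

Note that $\varrho_n\in L^p$ for some $p>1$. Indeed, at distance $d$ from $q$, the function $N^\kappa/a$ is $O(d^{\kappa\alpha_q/2-1})$ if $\alpha_q<\infty$, and is increasing for small $d$ if $\alpha_q=\infty$.

Let $b^{(q)}$ be the profile \eqref{profile} with $\alpha=\alpha_q$ and $p_j=\psi_j(q)$, and define $m_{n,q}$ by \eqref{mnq}. Put $\omega_{n,j}=\int_{e_{j+1}^-}^\infty\varrho_n$ and
\[
\mathcal L_n=\sum_{q\in\partial E}\Big(\frac{\log\eps_q}{16}+F(b^{(q)},m_{n,q})\Big)+\sum_{q\in\Q\setminus\partial E}F^\circ(b^{(q)}),\qquad
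\Delta_n(x,y)=\sum_j|\psi_{j,n}(x+y)-\psi_{j,n}(x)| .
\]

Let $\tilde b_n=\exp(-2\pi i\int_x^\infty\varrho_n)$. For each bounded gap of $E$ and each interior point of $\Q$, fix a smooth real function $\gamma_i$ equal to $1$ within distance $4r$ of it and to $0$ beyond distance $5r$. Choose bounded numbers $\vartheta_{i,n}$ so that $c_n=\exp(i\sum_i\vartheta_{i,n}\gamma_i)$ equals $\tilde b_n$ off $E$ and on $\Q$. Then
\[
b_n:=\tilde b_n/c_n=e^{i\phi_n}
\]
equals $1$ off $E$ and on $\Q$. The derivative $\phi_n'$ is again given by the right side of \eqref{class}, after a change of $\psi_{0,n}$ by $O(1/n)$ in $C^1$, which we make without changing the notation.

Finally, fix a smooth $\zeta_0$ with values in $[0,1]$. It vanishes off $E$ and where $\dist(\cdot,\Q)\le r$, and it equals $1$ on $E$ where $\dist(\cdot,\Q)\ge2r$.

\begin{proposition}\label{general}
We have
\[
\log Z(\varrho_n,m_n)=\log\frac{\Theta(\omega_n)}{\Theta(0)}+C_E+\mathcal L_n-\mathcal B_n+o(1),\qquad\mathcal B_n\ge0,
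\]
and $\mathcal B_n\to0$ if and only if $\|\Gamma[\zeta_0b_n]\|_2\to0$. This is the case if, for every compact $K\subset E\setminus\Q$,
\begin{equation}\label{suff}
\int_K\Delta_n(x,y)^2dx\le o(y)+o(1/n),
\end{equation}
where the first term on the right does not depend on $n$ and the second does not depend on $y$.
\end{proposition}

The proof occupies the rest of this section. It suffices to argue along subsequences on which the $\vartheta_{i,n}$ converge, so that $c_n\to c$ in $C^\infty$.

\subsection{Local approximation near the points of $\Q$}

Let $H_{n,q}$ be the operator $H[b^{(q)}]$, or $H[(b^{(q)})^\circ]$ if $q$ is an interior point, transported to the variable $x=x_q\pm\eps_qy$. For $T$ a power of $2$, let $b_n^T=\chi(t/T)b_n$ on $E$ and $b_n^T=1$ off $E$.

\begin{lemma}\label{near}
Each $H[\tilde b_n]$ is of trace class. There is a sequence $T=T_n\to\infty$, with $T=o(n)$, such that both $H[b_n^T]$ and $H[b_n^{4T}]$ equal $\sum_qH_{n,q}+o(1)$ in trace norm.
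\end{lemma}

\begin{proof}
Fix $T$ for the moment. Up to a constant, $b_n^T$ is a sum of terms indexed by the one-sided neighbourhoods in $E$ of the points $q\in\Q$. Each term equals $b_n^T$ on its neighbourhood, $0$ beyond it, and $1$ on the other side of $q$. By reflection it suffices to treat a left neighbourhood. With $t=0$ to the right of $q$, the term is
\begin{equation}\label{pieces}
\chi(t)+\sum_{l\le0}\chi_l(t)(b_n-1)+\sum_{1<2^l\le T}\chi_l(t)b_n .
\end{equation}

Put $x=x_q+\eps_qy$. From $(\log N_q)'=N_q'/N_q$ and \eqref{mises}, we get $t\to t_{\alpha_q}(y)$ in $C^2$, locally on $\{t_{\alpha_q}>0\}$. Also $\psi_{j,n}\to\psi_j(q)$ in $\A$ on compact subsets of this set, because the double integral in the norm is then taken over a shrinking square in $x$. Since
\[
\phi_n=-\sum_j\int_0^t\psi_{j,n}\,d(t^{\kappa_j}),
\]
Lemma \ref{hankel}(b) shows that the Hankel operator of each piece of \eqref{pieces} differs by $o(1)$, in trace norm, from that of the corresponding piece of $b^{(q)}$.

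To sum over $l\le0$, rescale the interval $\{2^{l-2}\le t\le2^{l+2}\}$ to unit length. On this interval $a$ is comparable to the original length. After rescaling, $2^{-l}t$ is bounded in $C^2$, and $\phi_n$ and its derivative are $O(2^{l\kappa_J})$ in $\A$. So the $l$th piece has trace norm $O(2^{l\kappa_J})$, uniformly in $n$, and dominated convergence applies. The same bounds, with Lemma \ref{hankel}(b) for the remaining part of the symbol, show that $H[\tilde b_n]$ is of trace class.

It follows that $\limsup_n\|H[b_n^T]-\sum_qH_{n,q}\|_1$ is bounded by a multiple of the tails $2^l>T$ of the series \eqref{series}. Now let $T\to\infty$ slowly enough.
\end{proof}

\subsection{Separation of the singular points}

Let $\one_q$ be the indicator function of $(x_q-r,x_q+r)$, and define
\[
M_n^{(0)}=1+\sum_q\sqrt{m_n}\,\one_qH_{n,q}\one_q\sqrt{m_n},\qquad M_n^{(1)}=M(b_n^T,m_n).
\]
The first operator is a direct sum, and it is uniformly positive by Lemma \ref{prof}. Lemma \ref{Fprop}(b) with $R=r/\eps_q$ gives
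\begin{equation}\label{M0}
\log\det M_n^{(0)}=\mathcal L_n+2g\big(\mathsf c_3-\tfrac1{16}\log r\big)+o(1).
\end{equation}

We claim that $\sum_q(H_{n,q}-\one_qH_{n,q}\one_q)$ converges in trace norm, to a limit that depends only on $E$ and $r$. The terms of interior points tend to zero, since $H[(b^{(q)})^\circ]$ is of trace class. In an edge term, \eqref{tc} allows us to replace $H[b^{(q)}]$ by $H_0$. The term then becomes a translate by $x_q$, reflected at a left edge, of
\[
H_0-\one_{(-r,r)}H_0\one_{(-r,r)} .
\]
By Lemma \ref{hankel}(c), this is $H[\eta]$ plus a fixed trace class operator. Finally, $\sum_{q\in\partial E}\eta(\pm(x-x_q))-g$ converges in $C_c^\infty$. The claim follows.

By Lemma \ref{near}, $M_n^{(1)}-M_n^{(0)}$ therefore converges in trace norm. Also $M_n^{(1)}\to M(\one_{E^c},\one_E)\ge\frac12$ strongly. So Lemma \ref{replace} applies to this pair.

To bring in $c_n$, we first show that
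\begin{equation}\label{freq}
P_-\one_Eb_n\to0\ \text{ and }\ P_+\one_E\bar b_n\to0\ \text{ strongly},\qquad\one_Eb_n\to0\ \text{ weakly}.
\end{equation}
On $E\setminus\Q$, $\phi_n'/n$ converges locally uniformly to $\psi_0N/a>0$. So for $f\in C_c(E\setminus\Q)$,
\[
\int(b_nf)(x+s/n)\,\overline{(b_nf)(x)}\,dx\longrightarrow\int e^{is\psi_0N/a}|f|^2dx .
\]
By L\'evy's continuity theorem, the distribution of $\xi/n$ under $|\widehat{b_nf}(\xi)|^2d\xi$ converges to a measure with compact support in $(0,\infty)$. This proves \eqref{freq}.

Let $G_n$ be the operator of Proposition \ref{exact} for $\tilde b_n$ and $c_n$. From $J_{c_n}^{-1}=(1+H[c_n])^{-1}(P_-+P_+\bar c_n)$ we get
\[
P_-J_{c_n}^{-1}=P_-+K_n,\qquad c_nP_+J_{c_n}^{-1}=P_++K_n',
\]
where $K_n$ and $K_n'$ converge in trace norm. Now $G_n-1$ is $(P_-+K_n^*)(b_n-1)(P_++K_n')$ plus its adjoint. By \eqref{freq}, it follows that $G_n=1+H[b_n]+S_n$, where $S_n$ converges in trace norm. The weak limit of $G_n$ is
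\[
G_\infty=(J_c^{-1})^*\big(1+H[c\one_{E^c}]\big)J_c^{-1}.
\]
This operator is positive and invertible, because $\|H[c\one_{E^c}]\|\le\|c(\one_{E^c}-\frac12)\|_\infty+\frac12\|H[c]\|<1$.

Define $M_n^{(2)}=M(b_n^{4T},m_n)+\sqrt{m_n}S_n\sqrt{m_n}$. It converges strongly to $\one_{E^c}+\one_EG_\infty\one_E$, and $M_n^{(2)}-M_n^{(1)}$ converges in trace norm. By Lemma \ref{replace} and \eqref{M0}, $M_n^{(2)}$ is uniformly positive, and
\begin{equation}\label{M2}
\log\det(1+H[c_n])+\log\det M_n^{(2)}=\mathcal L_n+C(E,r,c)+o(1).
\end{equation}
The constant depends only on the data indicated. By Proposition \ref{exact},
\begin{equation}\label{full}
Z(\varrho_n,m_n)=\det(1+H[c_n])\det(M_n^{(2)}+Y_n),\qquad Y_n=\sqrt{m_n}\,H[b_n-b_n^{4T}]\sqrt{m_n}.
\end{equation}

\subsection{The contribution of the bulk}

Write $b_n-b_n^{4T}=(\zeta_0+\zeta_1)b_n$, where $\zeta_1=\one_E(1-\chi(t/4T))-\zeta_0$. For large $n$ both cutoffs are supported in $\{t\ge4T\}$, and their derivatives of order $j\le2$ are $O(a^{-j})$. Moreover $\zeta_1$ is supported within distance $2r$ of $\Q$. For $l=0,1$, extend $\zeta_lb_n$ to the upper half-plane by
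\[
B_l(x+iy)=\big(\zeta_l(x)+iy\zeta_l'(x)\big)\,\chi\Big(\frac y{\varkappa a(x)}\Big)\exp\big(i\phi_n(x)+\phi_n(x)-\phi_n(x+y)\big).
\]
The $\dbar$-derivative of the exponent is $\frac{1+i}2(\phi_n'(x)-\phi_n'(x+y))$. On $I_x$ we have $\phi_n'\asymp t/a$, and $|\phi_n'(x+y)-\phi_n'(x)|\le C(t/a)(\Delta_n+y/a)$. With $v=yt(x)/a(x)$, this gives
\begin{equation}\label{dbar}
|\dbar B_l|\le C\Big(\frac1a+\frac{\Delta_n}y\Big)\,v\,e^{-c_0v}.
\end{equation}
For fixed $n$, Lemma \ref{hankel}(a) applies to $B_l$, since $\psi_{j,n}\in\A(E)$.

On the support of $B_1$ we have $dx/a=|dt|/t$, so
\[
\iint a^{-2}(v+v^2)e^{-c_0v}\,dx\,dy\le C\int_{4T}^\infty\frac{dt}{t^2}\to0 .
\]
On the same set, $\iint(\Delta_n/y)^2(v+v^2)e^{-c_0v}\to0$. Indeed, $x$ and $x+y$ lie in $E_r$, where $\Delta_n/y$ converges in $L^2$, while the other factor is bounded and tends to zero pointwise.

On the support of $B_0$, \eqref{dbar} gives $|\dbar B_0|\le C(1+n\Delta_n)e^{-c_0ny}$, and the $\psi_{j,n}$ are equicontinuous. From these bounds, \eqref{HS} and Cauchy--Schwarz, we obtain
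\begin{equation}\label{small}
\|\Gamma[\zeta_1b_n]\|_2\to0,\qquad\iint\frac{|\dbar B_0|+|\dbar B_1|}{a(x)}\,dx\,dy\to0 .
\end{equation}
The bound on $\dbar B_0$ also shows that \eqref{suff} implies $\|\Gamma[\zeta_0b_n]\|_2\to0$.

\begin{lemma}\label{trace}
We have $\tr\big((M_n^{(2)})^{-1}Y_n\big)\to0$.
\end{lemma}

\begin{proof}
The difference $(M_n^{(2)})^{-1}-(M_n^{(1)})^{-1}$ converges in trace norm, and $Y_n\to0$ weakly by \eqref{freq}. So we may replace $M_n^{(2)}$ by $M_n^{(1)}$.

Write $m=m_n$, $H=H[b_n^T]$, $X=\sqrt m(M_n^{(1)})^{-1}\sqrt m$, and $(f_1,f_2)=\int f_1f_2$. By \eqref{rankone} and \eqref{small}, it is enough to show that $(e_z,Xe_z)=O(1/a(x))$ when $z=x+iy$ and $t(x)\ge4T$.

The operator $H$ is symmetric for this bilinear form, and $X=m-mHm+mHXHm$. Hence
\[
(e_z,Xe_z)=(e_z,me_z)-(me_z,Hme_z)+(Hme_z,XHme_z).
\]
On $I_x$ we have $m=1$ and $b_n^T=0$, and $\int_{\R\setminus I_x}|e_z|^2\le C/a$. Since $e_z\in H_-^2$, we have $He_z=P_+\overline{b_n^T}e_z$. Thus $(m-1)e_z$, $He_z$ and $Hme_z$ all have norm $O(a^{-1/2})$. Moreover
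\[
(e_z,me_z)=\int(m-1)e_z^2=O(1/a),\qquad(e_z,He_z)=\int\overline{b_n^T}e_z^2=O(1/a).
\]
As $X$ is uniformly bounded, each of the three terms is $O(1/a)$.
\end{proof}

Let $\hat Y_n=(M_n^{(2)})^{-1/2}Y_n(M_n^{(2)})^{-1/2}$. Its eigenvalues lie in $(-1,C]$ by Proposition \ref{exact}. Set $\mathcal B_n=\tr\hat Y_n-\log\det(1+\hat Y_n)$. By \eqref{M2}, \eqref{full} and Lemma \ref{trace},
\begin{equation}\label{almost}
\log Z(\varrho_n,m_n)=C(E,r,c)+\mathcal L_n-\mathcal B_n+o(1).
\end{equation}
The function $x-\log(1+x)$ is at least $c_0x^2$ on $(-1,C]$, and at most $x^2$ for $|x|\le\frac12$. So $\mathcal B_n\ge0$, and $\mathcal B_n\to0$ if and only if $\|Y_n\|_2\to0$.

The operators $\one_{E^c}P_\pm\zeta_0$ are Hilbert--Schmidt, so \eqref{freq} gives $\|\one_{E^c}H[\zeta_0b_n]\|_2\to0$. Together with \eqref{small}, this yields $\|Y_n-H[\zeta_0b_n]\|_2\to0$. The criterion in Proposition \ref{general} follows.

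\subsection{Evaluation of the constant}

We compute $C(E,r,c)$ from a regular potential with the same support. Let $\mathcal R(z)=\prod_j((z-e_j^-)(z-e_j^+))^{1/2}\sim z^g$, with cuts on $E$. Let $\mathcal P$ be the space of real polynomials $p$ of degree at most $3g-1$ for which $p\mathcal R$ has integral zero over each bounded gap.

Consider those $p\in\mathcal P$ whose coefficient of $x^{3g-1}$ is positive and whose only real zeros are simple, one in each bounded gap. They form an open cone. It is not empty: by a dimension count, $\mathcal P$ contains a nonzero polynomial $(1+x^2)^gp_1$ with $\deg p_1\le g-1$, and $p_1$ must change sign in every bounded gap.

For $p$ in this cone, $\tilde\rho=p\mathcal R_+/(\pi i)$ is positive inside $E$. If its mass is one, it is the equilibrium density of a regular polynomial $\tilde V$. Namely, take for $\tilde V'$ the polynomial part of $2p\mathcal R$, so that $\tilde U'=2p\mathcal R$ off $E$.

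The integrals of $p|\mathcal R|$ over the $2g-1$ cuts and bounded gaps are linearly independent functionals, since a nonzero polynomial of degree at most $2g-2$ cannot change sign in all these intervals. So the masses of the cuts fill an open cone in $\R^g$. We may therefore choose $\tilde V$ such that $1,\tilde\Omega_1,\dots,\tilde\Omega_{g-1}$ are rationally independent.

Let $\omega$ be the limit of $\omega_n$ modulo $1$. By Kronecker's theorem, $n\tilde\Omega\to\omega$ modulo $1$ along some sequence of integers. Apply \eqref{almost} to $\tilde V$ along that sequence, with $\Q=\partial E$, $N_q=\frac\pi2\tilde A_qd^{3/2}$, and the same $r$ and $\gamma_i$. The coefficients $\vartheta_{i,n}$ of the former interior points are now free, so we can arrange $c_n\to c$.

For $\tilde V$, condition \eqref{suff} holds. Also $\eps_q=(\pi n\tilde A_q/2)^{-2/3}$, and $F(b^{(q)},m_{n,q})\to F_0(0)=0$ by Lemma \ref{Fprop}(a). Comparison with \eqref{regular} gives
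\[
C(E,r,c)=C_E+\log\frac{\Theta(\omega)}{\Theta(0)} .
\]
This completes the proof of Proposition \ref{general}.\qed

\section{Proof of Theorem \ref{main}}\label{sec:main}

\subsection{The expansion}

Write $2\pi\rho=\psi N/a$. Then $\psi$ is positive and continuous on $E$, belongs to $\A$ within distance $5r$ of $\Q$, and equals $1$ on $\Q$. Mollify $\zeta_0\psi$ and add small multiples of fixed bump functions. This produces $\psi_{0,n}\in\A(E)$, within $e^{-n}$ of $\psi$ both uniformly and in $\A(E_r)$, which gives every cut the same mass as $\psi$ does.

Let $2\pi\varrho_n=\psi_{0,n}t/a$ and $m_n=e^{-nU}$. The density $\varrho_n-n\rho$ has mass zero, and its logarithmic potential is uniformly $O(ne^{-n})$. Hence $\log Z(\varrho_n,m_n)=\log Z(n\rho,m_n)+o(1)$. Now \eqref{DZ} and Proposition \ref{general} give \eqref{mainformula}. Condition \eqref{besov} implies \eqref{suff}, and hence $\mathcal B_n\to0$.

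\subsection{Necessity of the smoothness condition}

Suppose that $\mathcal B_n\to0$, so that $\|\Gamma[\zeta_0b_n]\|_2\to0$. Let $f=2\pi\tilde\zeta\rho$, where $0\le\tilde\zeta\in C_c^\infty(E\setminus\Q)$ equals $1$ on the part of $E$ where $\dist(\cdot,\Q)\ge r$. Let $\Phi$ be a primitive of $f$. Up to an error $O(ne^{-n})$ in $L^2$,
\[
\zeta_0b_n=u_ne^{in\Phi},\qquad|u_n|=\zeta_0,
\]
where the $u_n$ are uniformly Lipschitz. By \eqref{HS}, the part of this function with frequencies below $-n$ has norm $o(n^{-1/2})$.

Let $L=2\max f+2$. Choose $k$ with $\hat k\in C_c^\infty(-4L,-L/2)$ and $\hat k=1$ on $[-2L,-L]$, and let $k_n(x)=nk(nx)$. For fixed $p\in[0,\max f]$, the spectrum of $k'(s)e^{ips}$ lies in $(-\infty,-1]$. Therefore
\begin{equation}\label{test}
\Big\|\int k'(s)e^{ips}(u_ne^{in\Phi})(\cdot-s/n)\,ds\Big\|=o(n^{-1/2}).
\end{equation}
Define
\[
p_n(x)=n\big(\Phi(x+\tfrac1n)-\Phi(x)\big),\qquad\delta_n(x,s)=n\big(\Phi(x-\tfrac sn)-\Phi(x)\big)+sp_n(x),
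\]
and $w(n)=\|\min(|\xi|/n,n/|\xi|)\hat f\|$. Uniform continuity of $f$ and Plancherel's theorem give, respectively,
\begin{equation}\label{delta}
|\delta_n(x,s)|\le o(1)(1+s^2),\qquad\|\delta_n(\cdot,s)\|\le C(1+s^2)w(n).
\end{equation}

Replacing $u_n(x-s/n)$ by $u_n(x)$ in \eqref{test} costs $O(1/n)$. Also $\int k'(s)e^{i(p-p_n)s}ds=0$, because $|p-p_n|<L/2$. Hence
\[
\Big\|\zeta_0\int k'(s)e^{i(p-p_n)s}(e^{i\delta_n}-1)\,ds\Big\|=o(n^{-1/2}).
\]
On the set where $|p_n-p|\le\varepsilon$, the inner integral equals
\[
i\int k'\delta_n\,ds+O\Big(\int|k'|\,(\varepsilon|s|+|\delta_n|)\,|\delta_n|\,ds\Big),
\]
and integration by parts gives $\int k'\delta_n\,ds=k_n*f$. Let $p$ run through a finite $\varepsilon$-net, and partition $\R$ accordingly. By \eqref{delta},
\[
\|\zeta_0\,(k_n*f)\|\le o(n^{-1/2})+(C\varepsilon+o(1))w(n),
\]
with $C$ independent of $\varepsilon$. On the set $\{\zeta_0\ne1\}$, the norm of $k_n*f$ is $o(n^{-1/2})$. Indeed, $f$ is the sum of a function in $H^{1/2}(\R)$ and a function supported at positive distance from that set. Thus
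\begin{equation}\label{boot}
\|k_n*f\|\le o(1)\big(n^{-1/2}+w(n)\big).
\end{equation}

For $i\ge0$, let $\sigma_i$ be the $L^2$ norm of $\hat f$ on $2^iL\le|\xi|\le2^{i+1}L$. Since $f$ is real, \eqref{boot} gives
\[
\sigma_i\le\varepsilon_i\Big(2^{-i/2}+\sum_l2^{-|i-l|}\sigma_l\Big),\qquad\varepsilon_i\to0 .
\]
The sums $\Sigma_j=\sum_i2^{-3|i-j|/4}\sigma_i$ are finite. Insert the last inequality for $i\ge i_0$, where $i_0$ is large and fixed. The terms with $i<i_0$ contribute $O(2^{-3j/4})$, and we obtain $\Sigma_j\le o(2^{-j/2})+\frac12\Sigma_j$. So $\sigma_j=o(2^{-j/2})$, and
\[
\|f(\cdot+y)-f\|^2\le Cy^2+C\sum_i\min(1,4^iy^2)\sigma_i^2=o(y).
\]
We may take $\tilde\zeta=1$ near any given compact $K\subset E\setminus\Q$. This proves \eqref{besov} and completes the proof of Theorem \ref{main}.\qed

\subsection{Proof of Corollary \ref{cor}}

(a) Here $\eps_q=(An)^{-1/\alpha}$. If $\lambda\le\alpha$, or at a hard edge, then $m_{n,q}(y)\le e^{-c_0y^\lambda}$ for $y>0$, and $m_{n,q}$ converges to the weight in the statement. Apply Lemma \ref{Fprop}(a). If $\lambda>\alpha$, apply Lemma \ref{Fprop}(c) with $L=(Bn)^{-1/\lambda}/\eps_q$.

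(b) Here $d_q=(\log n)^{-1/p}$ and $\eps_q=d_q/(p\log n)$. Put $L=2d_q/\eps_q=2p\log n$, so that $x_q\pm\eps_qLy=q\pm(2y-1)d_q$. Then $m_{n,q}(Ly)$ equals $1$ for $y\le\frac12$ and tends to $\one_{y<1}$ for $y\ne1$. It is at most $e^{-\sqrt n}$ when $(2y-1)^p\ge4$, and it vanishes for $y>r/d_q$. So Lemma \ref{Fprop}(c) applies with $\lambda=\infty$.\qed

\section{Proof of Theorem \ref{scaling}}\label{sec:scaling}

By Lemma \ref{Fprop}(a), $F_k$ is continuous, so we may assume that each $\mathbf s_q$ converges. Take $\Q=\partial E$, $\alpha_q=2k_q+\frac32$ and $N_q(d)=\frac\pi2A_qd^{\alpha_q}$. Near $q$ we then have $t=(d/\eps_q)^{\alpha_q}$ and $a=d/\alpha_q$.

Apply Lemma \ref{cauchy} to $V$ with mass one. The resulting density is $\rho$, so \eqref{integer} forces $u_j=0$ for $j\le2k_q$ and $u_{2k_q+1}=2\pi A_q/\alpha_q$. Apply the lemma also to $W_n$ with mass zero; all the resulting quantities tend to zero. Adding the two, we find near $q$ that
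\[
2\pi n\rho_n=\frac1a\Big(\psi_{0,n}\,t+\sum_{j=0}^{2k_q}2(-1)^{j+1}s_{q,j}\,\frac{j+\frac12}{\alpha_q}\,t^{(j+\frac12)/\alpha_q}\Big).
\]
Multiply the lower-order terms by a fixed smooth cutoff around $q$, and absorb the rest into $\psi_{0,n}$. Then $\varrho_n=n\rho_n$ has the form \eqref{class}. The functions $\psi_{0,n}$ converge in $\A(E)$ to $2\pi\rho a/N$, which is positive and equals $4/\alpha_q$ at $q$. They are locally bounded in $C^\vartheta$ inside $E$, with $\vartheta>\frac12$, so \eqref{suff} holds. The profile $b^{(q)}$ is the one in the definition of $F_{k_q}(\lim\mathbf s_q)$.

Let $m_n=e^{-nU_n}$. For $0<\eps_qy<r$, Lemma \ref{cauchy} gives
\[
nU_n(q\pm\eps_qy)=2\theta(y)+\big(o(1)+O((\eps_qy)^{\vartheta-1/2})\big)y^{\alpha_q},
\]
where $\theta$ has the parameters $\mathbf s_q$. For small $r$ this is at least $c_0y^{\alpha_q}-C$. At distance at least $r$ from $E$ we have $U\ge c_0(1+|V|)$ and $U_n=U+W_n+o(1)$ uniformly, so $U_n\ge U/2$ for large $n$. Thus $m_n$ has the properties required in Section \ref{sec:analysis}. The expansion now follows from \eqref{DZ}, Proposition \ref{general} and Lemma \ref{Fprop}(a).

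For the last assertion, let $V$ be an even polynomial whose equilibrium density is proportional to $(1-x^2)^{2k+1/2}$. Let $\alpha=2k+\frac32$. The effective potential $U$ is locally of class $C^\alpha$. For $0<\varepsilon\le1$, the potentials $V-(1-\varepsilon)U$ satisfy all the hypotheses with $\nu=\alpha$. They share the same $\rho$ and the same energy, so the right side of the formula does not depend on $\varepsilon$.

However, their effective potential is $\varepsilon U$. By Theorem \ref{main} and Corollary \ref{cor}(a), the true constant term is $2F(\mathsf b_\alpha,e^{-\varepsilon y_+^\alpha})$ plus a number independent of $\varepsilon$. By Lemma \ref{Fprop}(c), this equals $\frac5{72\alpha}\log\frac1\varepsilon+O(1)$ as $\varepsilon\to0$. The formula therefore fails for all small $\varepsilon$.\qed

\appendix
\section{Cauchy integrals near an endpoint}

\begin{lemma}\label{cauchy}
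Let $W$ be real and of class $C^\nu$ near $E$, and let $\mathsf m\in\R$. Let $\vartheta\in(\frac12,1)$ satisfy $2k_q+1+\vartheta\le\nu$ for all $q\in\partial E$. There is a unique $\sigma\in L^{3/2}(E)$ of mass $\mathsf m$ whose effective potential $U_W$ with respect to $W$ vanishes on $E$. It is locally $C^\vartheta$ inside $E$. Near $q$, with $k=k_q$,
\begin{align*}
U_W(q\pm d)&=\sum_{j=0}^{2k+1}u_jd^{j+\frac12}+O(d^{2k+1+\vartheta}),\\
2\pi\sigma(q\mp d)&=\sum_{j=0}^{2k+1}(-1)^{j+1}(j+\tfrac12)u_jd^{j-\frac12}+d^{2k+\frac12}f(d),
\end{align*}
where $f\in\A$ and $f(0)=0$. All coefficients and norms are $O(\|W\|_{C^\nu}+|\mathsf m|)$.
\end{lemma}

\begin{proof}
The difference of two solutions has zero mass and zero logarithmic energy, so it vanishes. For existence, let $\mathcal Cf(z)=\frac1{2\pi i}\int\frac{f(y)}{y-z}dy$, and put
\[
\mathcal G=\frac{\mathcal C[\one_EW'\mathcal R_+]+p}{\mathcal R},\qquad p(z)=\mathsf mz^{g-1}+\cdots .
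\]
Then $\mathcal G_++\mathcal G_-=W'$ on $E$, and $\mathcal G(z)=\int\frac{\sigma(y)}{z-y}dy$ for a density $\sigma$ of mass $\mathsf m$. We fix the other $g-1$ coefficients of $p$ by requiring $2\int_{e_j^+}^{e_{j+1}^-}\mathcal G=W(e_{j+1}^-)-W(e_j^+)$. This real linear system is nondegenerate, because a nonzero polynomial of degree at most $g-2$ cannot change sign in $g-1$ gaps.

The function $\Psi=W'-2\mathcal G_+$ equals $U_W'$ off $E$ and $2\pi i\sigma$ on $E$. Its H\"older continuity inside $E$ is the Plemelj--Privalov theorem.

Now let $q=0$ be a right edge; left edges follow by reflection. Write $f\in\Lambda^\gamma$ if, near $0$,
\[
|f(x)|\le C|x|^\gamma,\qquad|f(x)-f(x')|\le C|x|^{\gamma-\vartheta}|x-x'|^\vartheta\quad\text{for }|x-x'|\le|x|/2 .
\]
For $-1<\gamma<0$, the operator $\mathcal C_+$ maps compactly supported functions of class $\Lambda^\gamma$ into $\Lambda^\gamma$. To see this, apply the rescaled Plemelj--Privalov theorem to the part of $f$ where $|y|\asymp|x|$, and estimate the rest of the integral and its derivative directly.

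Take $\gamma=2k+\frac12+\vartheta$, which lies in $(2k+1,2k+2)$. The identity
\[
\frac1{y-x}=\sum_{j=0}^{2k+1}\frac{x^j}{y^{j+1}}+\frac{x^{2k+2}}{y^{2k+2}(y-x)}
\]
then shows that $\mathcal C_+$ maps such a function of class $\Lambda^\gamma$ to a polynomial plus an element of $\Lambda^\gamma$.

Let $\tau$ be the Taylor polynomial of $W'$ at $0$ of degree $2k$. Then $(W'-\tau)\mathcal R_+\in\Lambda^\gamma$. The function $\tau\mathcal R-2\mathcal C[\one_E\tau\mathcal R_+]$ has no jump, so it is a polynomial. Hence $\mathcal R_+\Psi$ is a polynomial plus an element of $\Lambda^\gamma$, and
\[
\Psi(x)-\sum_{j=0}^{2k+1}(j+\tfrac12)u_j(x+i0)^{j-\frac12}\in\Lambda^{2k+\vartheta}
\]
for some numbers $u_j$. They are real, since $\Psi$ is real for $x>0$. This gives both expansions, with $f\in\Lambda^{\vartheta-1/2}$. Splitting the double integral at $|x-x'|=|x|/2$ shows that $\Lambda^{\vartheta-1/2}\subset\A$, because $\vartheta>\frac12$. Every step is linear and bounded in $(W,\mathsf m)$.
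\end{proof}

\begin{thebibliography}{99}
\bibitem{AV} G. Akemann and G. Vernizzi, New critical matrix models and generalized universality, \emph{Nuclear Phys. B} \textbf{631} (2002), 471--499.
\bibitem{Ba} E. Basor, A localization theorem for Toeplitz determinants, \emph{Indiana Univ. Math. J.} \textbf{28} (1979), 975--983.
\bibitem{BLS} F. Bekerman, T. Lebl\'e and S. Serfaty, CLT for fluctuations of $\beta$-ensembles with general potential, \emph{Electron. J. Probab.} \textbf{23} (2018).
\bibitem{BWW} N. Berestycki, C. Webb and M.D. Wong, Random Hermitian matrices and Gaussian multiplicative chaos, \emph{Probab. Theory Related Fields} \textbf{172} (2018), 103--189.
\bibitem{BI} P. Bleher and A. Its, Asymptotics of the partition function of a random matrix model, \emph{Ann. Inst. Fourier} \textbf{55} (2005), 1943--2000.
\bibitem{BO} A. Borodin and A. Okounkov, A Fredholm determinant formula for Toeplitz determinants, \emph{Integral Equations Operator Theory} \textbf{37} (2000), 386--396.
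\bibitem{BG} G. Borot and A. Guionnet, Asymptotic expansion of beta matrix models in the multi-cut regime, arXiv:1303.1045.
\bibitem{BS} A. B\"ottcher and B. Silbermann, \emph{Analysis of Toeplitz Operators}, 2nd ed., Springer, 2006.
\bibitem{BW} A. B\"ottcher and H. Widom, Szeg\H o via Jacobi, \emph{Linear Algebra Appl.} \textbf{419} (2006), 656--667.
\bibitem{Ch} C. Charlier, Asymptotics of Hankel determinants with a one-cut regular potential and Fisher--Hartwig singularities, \emph{Int. Math. Res. Not.} (2019), 7515--7576.
\bibitem{CFWW} C. Charlier, B. Fahs, C. Webb and M.D. Wong, Asymptotics of Hankel determinants with a multi-cut regular potential and Fisher--Hartwig singularities, \emph{Mem. Amer. Math. Soc.} \textbf{310} (2025), no. 1567.
\bibitem{CG} C. Charlier and R. Gharakhloo, Asymptotics of Hankel determinants with a Laguerre-type or Jacobi-type potential and Fisher--Hartwig singularities, \emph{Adv. Math.} \textbf{383} (2021), 107672.
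\bibitem{CV} T. Claeys and M. Vanlessen, Universality of a double scaling limit near singular edge points in random matrix models, \emph{Comm. Math. Phys.} \textbf{273} (2007), 499--532.
\bibitem{DDL} D. Dai, J.-H. Du and C. Lu, Asymptotics of Hankel determinants for potentials with singular edge points, arXiv:2609.26412 (2026).
\bibitem{DKM} P. Deift, T. Kriecherbauer and K.T.-R. McLaughlin, New results on the equilibrium measure for logarithmic potentials in the presence of an external field, \emph{J. Approx. Theory} \textbf{95} (1998), 388--475.
\bibitem{DY} S.A. Denisov and M.L. Yattselev, Asymptotics of polynomials orthogonal on an interval with varying weights, arXiv:2608.05236 (2026).
\bibitem{DMP} C. Dworaczek Guera, R. Memin and M. Pain, CLT for $\beta$-ensembles with Freud weights, application to the KLS conjecture in Schatten balls, arXiv:2511.05386 (2025).
\bibitem{EM} N.M. Ercolani and K.T.-R. McLaughlin, Asymptotics of the partition function for random matrices via Riemann--Hilbert techniques and applications to graphical enumeration, \emph{Int. Math. Res. Not.} (2003), 755--820.
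\bibitem{GC} J.S. Geronimo and K.M. Case, Scattering theory and polynomials orthogonal on the unit circle, \emph{J. Math. Phys.} \textbf{20} (1979), 299--310.
\bibitem{MM} K.T.-R. McLaughlin and P.D. Miller, The $\bar\partial$ steepest descent method for orthogonal polynomials on the real line with varying weights, \emph{Int. Math. Res. Not.} (2008), rnn075.
\bibitem{Si} B. Simon, \emph{Orthogonal Polynomials on the Unit Circle, Part 1}, American Mathematical Society, 2005.
\end{thebibliography}

\end{document}
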